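\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The hyperbolic Anderson model: A sharp condition for the Malliavin derivative estimates and central limit theorems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
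We consider the hyperbolic Anderson model driven by a homogeneous Gaussian noise with non-negative space-time covariance $\Gamma$. In spatial dimension two, we show that the Malliavin derivatives of the solution are dominated by products of wave kernels if and only if $\log^2|w|$ is $\Gamma$-integrable near the origin. Dalang's condition alone is not sufficient.

We then prove a quantitative central limit theorem in every dimension $d$, without using such estimates. The total variation distance between the standardized integral of the solution over the ball $B_R$ and the normal law is at most of order $(\Gamma([-1,1]\times B_R)/R^d)^{1/2}$. The only hypothesis is an existence condition, which is weaker than Dalang's and is necessary when $d\le2$. We prove a matching lower bound for all such noises when $d\le 3$, and for a class containing the Riesz kernels when $d\ge4$.

Finally, under the same hypothesis, the law of the solution is absolutely continuous on the whole real line.
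\end{abstract}

\section{Introduction}

The hyperbolic Anderson model is the wave equation with a Gaussian potential,
\begin{equation}\label{wave}
\partial_t^2u=\Delta u+u\dot W\quad\text{on }\R_+\times\R^d,\qquad u(0,\cdot)=1,\quad\partial_tu(0,\cdot)=0,
\end{equation}
where the product is taken in the Skorokhod sense. For $d\le 2$, Balan, Nualart, Quer-Sardanyons and Zheng \cite{BNQZ} bounded the moments of the Malliavin derivatives of $u$ by products of wave kernels. From this bound they deduced quantitative central limit theorems (CLTs) for spatial averages, and the absolute continuity of the law of $u(t,x)$ away from zero. We determine exactly when their bound holds in dimension two, and we extend both applications to all dimensions by arguments that do not rely on it.

Points of space-time are written $z=(s,y)\in\R^{1+d}$, frequencies are written $\eta=(\tau,\xi)$, and $\wh\phi(\eta)=\int e^{-i\eta\cdot z}\phi(z)dz$. Throughout, the covariance of $\dot W$ is a \emph{non-zero, non-negative and non-negative definite tempered measure} $\Gamma$ on $\R^{1+d}$, with spectral measure $\nu$. Thus $W$ is an isonormal process over the completion $\cH$ of $C_c^\infty(\R^{1+d})$ for
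\[
\langle\phi,\psi\rangle=\iint\phi(z)\psi(z+w)\,dz\,\Gamma(dw)=\int\wh\phi\,\overline{\wh\psi}\,d\nu .
\]
The setting of \cite{BNQZ} is the \emph{product case} $\Gamma=\gamma_0\otimes\gamma$, $\nu=\mu_0\otimes\mu$, with $\gamma_0$ locally integrable and $\mu$ subject to Dalang's condition \cite{Dalang}:
\begin{equation}\label{DC}
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}
We also allow $\gamma_0$ to be a measure, so noise that is white in time is included.

Let $G(s,\cdot)=G_s$ be the wave kernel: $\wh G_s(\xi)=\sin(s|\xi|)/|\xi|$ for $s>0$, and $G_s=0$ for $s\le0$. It is supported in the closure of the cone $\cC=\{|y|<s\}$, and it is non-negative if $d\le3$. For $d=2$, $G=(2\pi)^{-1}(s^2-|y|^2)^{-1/2}\1_\cC$. By the \emph{solution} of \eqref{wave} we mean the series
\begin{equation}\label{WCE}
u(z)=1+\sum_{n\ge1}I_n(f_{z,n}),\qquad f_{z,n}(z_1,\dots,z_n)=G(z-z_1)\cdots G(z_{n-1}-z_n)\1_{\{s_n>0\}},
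\end{equation}
where $I_n$ is the multiple Wiener integral. This is the mild Skorokhod solution in the settings of \cite{BS17,BNQZ,CDST}. In any dimension, the kernels are defined by their Fourier transforms:
\begin{equation}\label{rec}
\wh f_{z,0}=\1_{\{s>0\}},\qquad
\wh f_{z,n}(\eta_1,\dots,\eta_n)=\big[G*\big(e^{-i\eta_1\cdot\bullet}\,\wh f_{\bullet,n-1}(\eta_2,\dots,\eta_n)\big)\big](z).
\end{equation}

\noindent\textbf{Notation A.} We write $a\lesssim b$ if $a\le Cb$ for an unimportant constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and that of $\cH^{\otimes n}$ is $\|\cdot\|$. We put $\pmb z_k=(z_1,\dots,z_k)$ and $\check f(z)=f(-z)$, and $\wt f$ is the symmetrization of $f$. A sequence $c_n\ge0$ is \emph{superexponentially small} if $c_n^{1/n}\to0$.

\medskip
For $d=2$, as in \cite{BNQZ}, the pointwise Malliavin derivatives are given by
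\begin{equation}\label{Dk}
D^k_{\pmb z_k}u(z)=\sum_{n\ge0}\frac{(n+k)!}{n!}I_n\big(\wt f_{z,n+k}(\pmb z_k;\bullet)\big).
\end{equation}
Our first result shows that their size is governed by the condition
\[
\textbf{(L)}\qquad\int_{\{w\in\R^{3}:\ |w|\le1\}}\log^2|w|\ \Gamma(dw)<\infty .
\]

\begin{theorem}\label{T1}
Let $d=2$ and $z=(t,x)$ with $t>0$.

{\rm(1)} Assume {\bf(L)}. Then $u(z)\in\D^\infty$. For all $k\ge1$ and $p\in[2,\infty)$, the series \eqref{Dk} converges in $L^p(\Omega)$, represents $D^ku(z)$, and satisfies
\begin{equation}\label{key}
k!\,\wt f_{z,k}(\pmb z_k)\le\big\|D^k_{\pmb z_k}u(z)\big\|_p\le C\,\wt f_{z,k}(\pmb z_k),
\end{equation}
where $C$ depends only on $k$, $p$, $\Gamma$ and an upper bound for $t$.

{\rm(2)} If {\bf(L)} fails, then $\|\wt f_{z,2}(z_1;\bullet)\|=\infty$ whenever $f_{z,1}(z_1)>0$. Thus, already for $k=1$, the series \eqref{Dk} has a term of infinite variance.

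{\rm(3)} There are $\gamma_0\in L^1(\R)$ and $\gamma\in L^1(\R^2)$ satisfying \eqref{DC} for which no random function representing $Du(z)$ obeys the upper bound in \eqref{key}.
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{BNQZ} gives \eqref{key} for $d=1$ in the product case. For $d=2$ it requires $\gamma$ to be in $L^\ell$ with $\ell>1$, or a Riesz kernel, or a product of one-dimensional kernels of these types. In the product case, {\bf(L)} holds as soon as \emph{one} of $\gamma_0,\gamma$ is locally in $L^\ell$ for some $\ell>1$. It therefore covers all those kernels. It also covers every $\gamma$, including spatial white noise, when $\gamma_0(t)=|t|^{-\alpha_0}$. Existence of the solution requires only the first power of the logarithm (Proposition \ref{PH}).
\end{remark}

\subsection{Gaussian fluctuation of spatial averages}

Quantitative CLTs for spatial averages of SPDEs originate in \cite{HNV}. For wave equations with noise white in time, rates were found in \cite{DNZ,BNZ,NZ}, and more recently in \cite{BSt,LM}. For noise colored or constant in time, see \cite{BNQZ,BY,XZ}. All these results concern $d\le2$ and integrable or Riesz-type spatial covariances. For $d\ge3$ the kernel $G$ is not a function, and no estimate like \eqref{key} is available. Ebina \cite{Eb1,Eb2} proved CLTs in these dimensions for nonlinear equations with noise white in time. His results are in Wasserstein distance and give no rate, and he leaves convergence in total variation open.

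Let $g_\lambda(s,\cdot)=e^{-\lambda s}G_s$, so that
\begin{equation}\label{ghat}
\wh g_\lambda(\tau,\xi)=\frac1{(\lambda+i\tau)^2+|\xi|^2},\qquad|\wh g_\lambda(\tau,\xi)|^{2}=\prod_\pm\frac1{\lambda^2+(\tau\pm|\xi|)^2}.
\end{equation}
We work under the hypothesis
\[
\textbf{(H)}\qquad\lim_{\lambda\to\infty}\lambda\,\kappa(\lambda)=0,\qquad\text{where }\ \kappa(\lambda)=\sup_{\zeta\in\R^{1+d}}\int|\wh g_\lambda(\eta+\zeta)|^2\,\nu(d\eta).
\]
It implies that \eqref{WCE} converges (Lemma \ref{Lpt}), and in the main cases it asks for nothing more.

\begin{proposition}\label{PH}
{\rm(1)} In the product case, \eqref{DC} implies {\bf(H)} for all $d\ge1$.

{\rm(2)} If $d\le3$, $\gamma_0(t)=|t|^{-\alpha_0}$ with $0<\alpha_0<1$, and $\int(1+|\xi|)^{\alpha_0-3}\mu(d\xi)<\infty$, then {\bf(H)} holds.

{\rm(3)} If $d=1$, then {\bf(H)} always holds. If $d=2$, it is equivalent to $\int_{|w|\le1}\log(1/|w|)\Gamma(dw)<\infty$, and also to $f_{(t,x),1}\in\cH$ for some $t>0$.
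\end{proposition}

The condition in (2) is necessary and sufficient for the existence of a solution, by Chen, Deya, Song and Tindel \cite{CDST}.

\medskip
\noindent\textbf{Notation B.} With $B_R=\{x\in\R^d:|x|\le R\}$, put
\[
F_R(t)=\int_{B_R}\big(u(t,x)-1\big)dx,\quad\sigma_R(t)=\|F_R(t)\|_2,\quad m_R=\Gamma([-1,1]\times B_R),\quad\delta_R=\sqrt{\frac{m_R}{R^d}} .
\]
In the product case, $m_R$ is a constant multiple of $\gamma(B_R)$. We write $d_{\rm Kol}\le d_{\rm TV}$ for the Kolmogorov and total variation distances, and $Z\sim N(0,1)$.

\begin{theorem}\label{T2}
Let $d\ge1$ and $t>0$, and assume {\bf(H)}.

{\rm(1)} For all large $R$,
\[
\sigma_R^2(t)\asymp R^dm_R\qquad\text{and}\qquad d_{\rm TV}\big(F_R(t)/\sigma_R(t),Z\big)\lesssim\delta_R .
\]

{\rm(2)} The matching lower bound
\begin{equation}\label{low}
d_{\rm Kol}\big(F_R(t)/\sigma_R(t),Z\big)\gtrsim\delta_R
\end{equation}
holds for all large $R$ in each of the following cases:
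\begin{itemize}
\item[\rm(a)] $d\le3$;
\item[\rm(b)] $m_R\to\infty$, and $\nu(\R\times N)=0$ for every Lebesgue-null $N\subset\R^d$.
\end{itemize}

{\rm(3)} For general $d$ and $\Gamma$, replace $W$ by $\theta W$ with $\theta>0$. If $\theta$ is small, then \eqref{low} holds for all large $R$. For every $\theta$ outside a locally finite set, it holds along a sequence $R\to\infty$.

{\rm(4)} The following are equivalent: $F_R(t)/\sigma_R(t)\to Z$ in law; $\delta_R\to0$; $\nu(\R\times\{0\})=0$. If they hold, the processes $(R^dm_R)^{-1/2}F_R(\cdot)$ are tight in $C(\R_+)$ as $R\to\infty$, and all their limit points are centered Gaussian.
\end{theorem}

\begin{remark}
(i) In the product case, $\delta_R\asymp R^{-d/2}$ if $\gamma$ is finite, and $\delta_R\asymp R^{-\beta/2}$ if $\gamma=|x|^{-\beta}$. The mixed cases of \cite[Theorem 1.4]{BNQZ} are recovered in the same way. So every rate in that theorem is optimal. No regular behaviour of $\gamma$ at infinity is needed, and borderline cases are included: $\gamma(x)\asymp|x|^{-d}$ at infinity gives $\delta_R\asymp(R^{-d}\log R)^{1/2}$.

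(ii) For $d\le2$, parts (1) and (2) determine the order of the distance whenever the solution exists. For $d\ge4$, case (b) contains the Riesz kernels. Outside case (b), we have not been able to exclude the exceptional intensities in (3). The upper bound has no such exception.

(iii) For noise white in time, the condition in (4) reads $\mu(\{0\})=0$. This is the known sufficient condition for spatial ergodicity; see \cite{CKNP,Eb2}.
\end{remark}

The proof treats each chaos kernel of $F_R(t)$ as an operator from one group of its variables to the others. We show that all these operator norms are $O(m_R)$, while the Hilbert norms are $O(\sqrt{R^dm_R})$. The quotient is $\delta_R$. Only Plancherel's theorem and the support of $G$ enter this operator bound.

Several ingredients come from earlier work. Operator norms in normal approximation go back to the second-order Poincar\'e inequalities of \cite{Cha,NPR}. The exponential weight in time is the Laplace transform method of \cite{BCC,CDST}. Lower bounds by the third cumulant are in the spirit of \cite{NP09,BBNP}.

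\subsection{Absolute continuity of the law of the solution}

Theorem 1.10 of \cite{BNQZ}, which extends \cite{BQS}, gives a density on $\R\setminus\{0\}$ when $d\le2$. Besides the hypotheses for \eqref{key}, it assumes that $\mu_0$ and $\mu$ have positive densities. These restrictions can be removed.

\begin{theorem}\label{T3}
Let $d\ge1$ and assume {\bf(H)}. For all $t>0$ and $x\in\R^d$, the law of $u(t,x)$ is absolutely continuous on $\R$.
\end{theorem}

The reason is that $u(t,x)$ is an entire function of each Gaussian coordinate, so a zero--one law for analytic functions applies, as in \cite{AKSS}.

Section \ref{s2} collects the tools and proves Proposition \ref{PH}. Sections \ref{s3}, \ref{s4} and \ref{s5} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Preliminary results}\label{s2}

\subsection{Basic Malliavin calculus}

We use the following facts from \cite{blue,Nualart}. First, $\|I_n(f)\|_2=\sqrt{n!}\,\|\wt f\|\le\sqrt{n!}\,\|f\|$, and $\|I_n(f)\|_p\le(p-1)^{n/2}\|I_n(f)\|_2$ for $p\ge2$. Hence a chaos series whose terms have superexponentially small $L^2$ norms belongs to $\D^\infty$. For symmetric $f$ and $g$,
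\begin{equation}\label{prod}
I_p(f)I_q(g)=\sum_{a=0}^{p\wedge q}a!\binom pa\binom qa I_{p+q-2a}(f\otimes_ag).
\end{equation}
Since $\Gamma\ge0$, mollification and \eqref{prod} show that \emph{a product of multiple integrals of non-negative finite measures has non-negative expectation}.

For centered $F\in\D^\infty$, let $S(F)=\langle DF,-DL^{-1}F\rangle$, where $L$ is the Ornstein--Uhlenbeck operator. Then $\E[F\phi(F)]=\E[\phi'(F)S(F)]$ for smooth $\phi$ with $\phi'$ of polynomial growth. If $\sigma^2=\E F^2>0$, the Malliavin--Stein bound is
\begin{equation}\label{MS}
d_{\rm TV}(F/\sigma,Z)\le2\sigma^{-2}\|S(F)-\sigma^2\|_2 .
\end{equation}
Finally, the Bouleau--Hirsch criterion states that $F\in\D^{1,2}$ has a density if $DF\ne0$ almost surely.

The Fourier transform embeds $\cH^{\otimes n}$ isometrically in $L^2(\nu^{\otimes n})$. For $h\in\cH^{\otimes n}$ with $n\ge2$, define
\[
\|h\|_\op=\max_U\ \sup_{a,b}\Big|\int\wh h(\pmb\eta_n)\,a(\eta_U)\,b(\eta_{U^c})\,\nu^{\otimes n}(d\pmb\eta_n)\Big|.
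\]
Here $U$ runs over the non-empty proper subsets of $\{1,\dots,n\}$, $\eta_U=(\eta_j)_{j\in U}$, and $a,b$ run over the unit balls of the corresponding $L^2$ spaces. Symmetrization does not increase this norm. Viewing a contraction as the product of a bounded operator and a Hilbert--Schmidt operator, we get, for $h\in\cH^{\otimes p}$ and $g\in\cH^{\otimes q}$,
\begin{equation}\label{contr}
\|\wt h\otimes_a\wt g\|\le\|h\|_\op\|\wt g\|\qquad(1\le a<p,\ a\le q).
\end{equation}

\subsection{Inequalities}

\begin{lemma}\label{LG}
Let $K_R=[-1,1]\times B_R$.

{\rm(1)} For $a,b>0$, we have $\Gamma(w+aK_R)\le C_{a,b,d}\,\Gamma(bK_R)$ for all $w$ and $R$. In particular, $0<m_R\lesssim R^d$ for $R\ge1$.

{\rm(2)} We have $\delta_R\to0$ if and only if $\nu(\R\times\{0\})=0$. Moreover, $0\in\operatorname{supp}\nu$.

{\rm(3)} If $f\in L^2$ has compact support, or if $0\le f\in L^1$, then
\[
\int|\wh f|^2d\nu=\iint f(z)\overline{f(z+w)}\,dz\,\Gamma(dw).
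\]

{\rm(4)} If $g$ is a finite non-negative measure, then $\int|\wh g(\eta+\zeta)|^2\nu(d\eta)\le\int|\wh g|^2d\nu$ for all $\zeta$.
\end{lemma}

Parts (3) and (4) hold in any number of variables, so they also apply to $\Gamma^{\otimes n}$, $\gamma_0$ and $\gamma$.

\begin{proof}
(1) Let $K$ be a symmetric convex body and $\phi=\1_K*\1_K$. Then $2^{-d-1}|K|\1_K\le\phi\le|K|\1_{2K}$. The function $\Gamma*\phi$ is continuous and non-negative definite, so it is maximal at $0$. Hence $\Gamma(w+K)\le2^{d+1}\Gamma(2K)$. Now cover $aK_R$ by translates of $\frac b2K_R$.

(2) By (1) and Parseval's identity,
\[
m_R\asymp\int e^{-(s^2+|y|^2/R^2)/2}\,d\Gamma=cR^d\int e^{-(\tau^2+R^2|\xi|^2)/2}\,d\nu .
\]
This gives the first claim. If $\nu$ vanished near $0$, then $\int e^{-|w|^2/(2R^2)}d\Gamma=cR^{d+1}\int e^{-R^2|\eta|^2/2}d\nu$ would tend to zero, which is impossible.

(3) Let $p_\e$ be the Gaussian density of variance $\e$. For $f\in L^1$,
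\begin{equation}\label{moll}
\int|\wh f|^2\,\wh p_\e\,d\nu=\int(\bar f*\check f*p_\e)\,d\Gamma .
\end{equation}
In the first case, $\bar f*\check f$ is continuous with compact support, and we let $\e\to0$. In the second case, $f*\check f$ is an increasing limit of such functions, so it is lower semicontinuous. Fatou's lemma in \eqref{moll} then gives ``$\ge$''. Fatou's lemma applied to the truncations $(f\wedge k)\1_{\{|z|\le k\}}$ gives ``$\le$''.

(4) The integral $\int(|\wh g|^2\wh p_\e)(\eta+\zeta)\nu(d\eta)$ equals $\int e^{-i\zeta\cdot w}(g*\check g*p_\e)(w)\Gamma(dw)$, which is maximal at $\zeta=0$. Let $\e\to0$.
\end{proof}

By \eqref{ghat}, $|\wh g_\lambda|\le|\wh g_1|\le\lambda^2|\wh g_\lambda|$ for $\lambda\ge1$. So under {\bf(H)}, $\kappa(\lambda)$ is finite for all $\lambda\ge1$. Since $n!\le n^n$, we also have, for every $T$ and $j\in\{0,1,2\}$:
\begin{equation}\label{super}
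n!\,e^{2nT}\kappa(n)^{n-j}\ \text{ is superexponentially small}.
\end{equation}

\begin{lemma}\label{Lpt}
Assume {\bf(H)}. For all $n\ge0$, $\lambda\ge1$ and $z=(s,y)$,
\[
\|f_{z,n}\|^2\le Ce^{2\lambda s}\kappa(\lambda)^n,
\]
where $C$ is an absolute constant. For $n\ge1$, the map $z\mapsto f_{z,n}\in\cH^{\otimes n}$ is continuous. Consequently $u$ is $L^2(\Omega)$-continuous, and $\|I_n(f_{z,n})\|_2$ is superexponentially small.
\end{lemma}

\begin{proof}
Let $n\ge1$, $e_0=(1,0)$ and $\Sigma_j=\eta_j+\dots+\eta_n$. The Fourier transform of $e^{-\lambda s}\1_{\{s>0\}}$ is $(\lambda+i\omega)^{-1}$. So \eqref{rec} gives, by induction,
\[
e^{-\lambda s}\wh f_{z,n}(\pmb\eta_n)=\frac1{2\pi}\int_\R\frac{e^{i(\omega e_0-\Sigma_1)\cdot z}}{\lambda+i\omega}\prod_{j=1}^n\wh g_\lambda(\omega e_0-\Sigma_j)\,d\omega .
\]
Take absolute values inside the integral. For fixed $\eta_n$, apply Minkowski's inequality and integrate in $\eta_1,\dots,\eta_{n-1}$, in this order. We obtain
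\[
\|f_{z,n}\|^2\le e^{2\lambda s}\kappa(\lambda)^{n-1}\int\Big(\int_\R\frac{|\wh g_\lambda(\tau-\omega,\xi)|}{|\lambda+i\omega|}d\omega\Big)^2\nu(d\tau,d\xi).
\]
The bound will follow from
\begin{equation}\label{trick}
\Big(\int_\R\frac{|\wh g_\lambda(\tau-\omega,\xi)|}{|\lambda+i\omega|}d\omega\Big)^2\le C\int_\R\frac{\lambda^{1/2}}{|\lambda+i\omega|^{3/2}}\,|\wh g_\lambda(\tau-\omega,\xi)|^2d\omega ,
\end{equation}
because the weight on the right has an integral independent of $\lambda$.

By scaling, it suffices to prove \eqref{trick} for $\lambda=1$. Write $\langle a\rangle=\sqrt{1+a^2}$ and $\rho=|\xi|$. From \eqref{ghat}, $|\wh g_1(\tau,\xi)|\le\langle\rho\rangle^{-1}\sum_\pm\langle\tau\pm\rho\rangle^{-1}$. Also $\int\langle\omega\rangle^{-1}\langle a-\omega\rangle^{-1}d\omega\lesssim\langle a\rangle^{-3/4}$. So the left side of \eqref{trick} is at most a constant times $\langle\rho\rangle^{-2}\sum_\pm\langle\tau\pm\rho\rangle^{-3/2}$. The right side is at least a constant times the same quantity, since $|\wh g_1(\tau-\omega,\xi)|\gtrsim\langle\rho\rangle^{-1}$ on each interval $|\tau-\omega\pm\rho|\le1$.

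The majorant used above is locally uniform in $z$, so continuity follows by dominated convergence. For the last assertions, take $\lambda=n$ and use \eqref{super}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PH}]
(1) By \eqref{ghat},
\[
|\wh g_\lambda|^2\le\frac1{\lambda^2+|\xi|^2}\sum_\pm\frac1{\lambda^2+(\tau\pm|\xi|)^2}.
\]
Apply Lemma \ref{LG}(4) first to $\gamma_0$ and $e^{-\lambda s}\1_{\{s>0\}}$. Then apply it to $\gamma$ and the non-negative Bessel kernel with Fourier transform $(\lambda^2+|\xi|^2)^{-1/2}$. For $\lambda\ge1$ this gives
\[
\lambda\kappa(\lambda)\le\int e^{-|s|}\gamma_0(ds)\int\frac{\mu(d\xi)}{\lambda^2+|\xi|^2}\longrightarrow0 .
\]

(2) For $d\le3$ we have $g_\lambda\ge0$, so the supremum in $\kappa$ is attained at $\zeta=0$. Here $\mu_0=c|\tau|^{\alpha_0-1}d\tau$. With $\rho=|\xi|$, splitting the integral at $\tau=(\lambda+\rho)/2$ gives
\[
\int_0^\infty|\wh g_\lambda|^2\tau^{\alpha_0-1}d\tau\le\frac1{\lambda^2+\rho^2}\int_0^\infty\frac{\tau^{\alpha_0-1}d\tau}{\lambda^2+(\tau-\rho)^2}\lesssim\lambda^{-1}(\lambda+\rho)^{\alpha_0-3}.
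\]
We conclude by dominated convergence.

(3) By Lemma \ref{LG}, $\kappa(\lambda)=\int g_\lambda*\check g_\lambda\,d\Gamma$. For $w=(r,y)\ne0$ we claim that
\[
4\lambda\,(g_\lambda*\check g_\lambda)(w)\le\int_{|r|}^\infty e^{-\lambda s}G_s(y)\,ds .
\]
Both sides have Fourier transform $4\lambda|\wh g_\lambda|^2$, so they agree almost everywhere. The left side is lower semicontinuous and the right side is continuous off the origin, which proves the claim.

The right side decreases to $0$ as $\lambda\to\infty$. For $d=1$ it is at most $\lambda^{-1}e^{-\lambda|w|/2}$, and this bound also holds at $w=0$. For $d=2$ and $\lambda\ge1$, it is at most $C\log(2+1/|w|)e^{-|w|/2}$. So {\bf(H)} holds for $d=1$, and for $d=2$ it follows from the logarithmic condition.

Next, {\bf(H)} implies $f_{z,1}\in\cH$ by Lemma \ref{Lpt}. Finally, let $d=2$ and let $|w|$ be small. On the set $\{t/4<s<t/2,\ s^2-|y|^2>C_t|w|\}$ we have $G(\cdot+w)\ge G/2$, and the integral of $G^2$ over this set is at least $c\log(1/|w|)$. Hence $(f_{z,1}*\check f_{z,1})(w)\gtrsim\log(1/|w|)$. By Lemma \ref{LG}(3), $f_{z,1}\in\cH$ implies the logarithmic condition.
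\end{proof}

\section{$L^p$ estimates for Malliavin derivatives}\label{s3}

In this section $d=2$. The kernels in \eqref{Dk} are built from the chains
\[
b_n^{z,z'}(\pmb z_n)=G(z-z_1)G(z_1-z_2)\cdots G(z_n-z'),\qquad b_0^{z,z'}=G(z-z').
\]
They vanish unless $z-z'\in\cC$. We first estimate $b_1^{z,z'}$ sharply and then iterate.

\subsection{Step 1: A model integral}

Let $q_\pm(s,y)=(1\pm s)^2-|y|^2$, $b=(q_+q_-)^{-1/2}\1_{\{|s|+|y|<1\}}$ and $\cA(w)=\int b(z)b(z+w)dz$.

\begin{lemma}\label{LA}
We have $\cA(w)\lesssim\log^2(2+1/|w|)\1_{\{|w|<2\}}$ for all $w$, and $\cA(w)\gtrsim\log^2|w|$ for small $|w|$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Use the coordinates $(q_+,q_-,\arg y)$, in which $dz=\frac18dq_+dq_-d\arg y$. A shift by a small $w$ changes $q_\pm$ by at most $10|w|$. So $b(z+w)\ge\frac23b(z)$ on the region $20|w|<q_\pm<1/2$. The integral of $b^2$ over this region is $\frac\pi4\log^2(40|w|)$.

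\emph{Upper bound.} For $\ell,\Delta_1,\Delta_2>0$,
\begin{equation}\label{ell}
\int_0^\ell\frac{dx}{\sqrt{x(x+\Delta_1)(\ell-x)(\ell-x+\Delta_2)}}\lesssim\frac{\log\big(2+\ell/(\Delta_1\wedge\Delta_2)\big)}{\sqrt{(\ell+\Delta_1)(\ell+\Delta_2)}} .
\end{equation}
To see this, split the integral at $\ell/2$ and use
\[
\int_0^{\ell/2}\frac{dx}{\sqrt{x(x+\Delta)}}=2\operatorname{arsinh}\sqrt{\frac\ell{2\Delta}}\lesssim\sqrt{\frac{\ell}{\ell+\Delta}}\,\log\Big(2+\frac\ell\Delta\Big).
\]

Write $w=(r,v)$ and $e=|v|$. Clearly $\cA(w)=0$ for $|w|\ge2$. By lower semicontinuity, we may assume $0<e<2$. Since $q_+q_-=((1-|y|)^2-s^2)((1+|y|)^2-s^2)$, we have
\[
b(s,y)\le|y|^{-1/2}\big((1-|y|)^2-s^2\big)^{-1/2}
\]
on the support of $b$.

Fix $y$ with $\rho_1=|y|<1$ and $\rho_2=|y+v|<1$, and put
\[
\alpha=\rho_1+\rho_2,\qquad\beta=\rho_1-\rho_2,\qquad\beta_*=|r|\vee|\beta|,\qquad\Delta=\big||r|-|\beta|\big|\le\beta_* .
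\]
The variable $s$ ranges over the intersection of the intervals $|s|<1-\rho_1$ and $|s+r|<1-\rho_2$. This intersection is empty unless $\alpha<2-\beta_*$. Let $\ell$ be its length. The corresponding endpoints of the two intervals differ by $\Delta_{1,2}=|r\pm\beta|$. Whether the intervals are nested or not,
\[
(\ell+\Delta_1)(\ell+\Delta_2)\ge4(1-\rho_1)(1-\rho_2)=(2-\alpha)^2-\beta^2\ge(2-\alpha)^2-\beta_*^2 .
\]
Therefore \eqref{ell} gives
\[
\int b(s,y)b(s+r,y+v)\,ds\lesssim\frac{\log(2+1/\Delta)}{\sqrt{\rho_1\rho_2}\sqrt{(2-\alpha)^2-\beta_*^2}}\,\1_{\{\alpha<2-\beta_*\}} .
\]

Now use elliptic coordinates: $\alpha>e$, $\beta=e\cos\phi$ and $dy=\rho_1\rho_2(\alpha^2-e^2)^{-1/2}d\alpha\,d\phi$. Since $\sqrt{\rho_1\rho_2}\le\alpha/2\lesssim\sqrt{\alpha+e}$,
\[
\cA(w)\lesssim\int_0^{2\pi}\log(2+1/\Delta)\int_{e<\alpha<2-\beta_*}\frac{d\alpha}{\sqrt{(\alpha-e)(2-\beta_*-\alpha)(2+\beta_*-\alpha)}}\,d\phi .
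\]
Apply \eqref{ell} with $\ell=2-\beta_*-e$, $\Delta_1=2\beta_*$ and $\Delta_2=2$. The inner integral is at most $C(2-e+\beta_*)^{-1/2}\log(2+1/\beta_*)$. Moreover $2-e+\beta_*\ge2|\cos\phi|$. Hence
\[
\cA(w)\lesssim\int_0^{2\pi}\frac{\log^2(2+1/\Delta)}{|\cos\phi|^{1/2}}\,d\phi\lesssim\log^2(2+1/|w|)+\int_0^{2\pi}\frac{\log^2(2+|w|/\Delta)}{|\cos\phi|^{1/2}}\,d\phi .
\]
Finally, $\Delta/|w|=\big|r'-e'|\cos\phi|\big|$ with $r',e'\ge0$ and $r'^2+e'^2=1$. So $\int_0^{2\pi}(|w|/\Delta)^{1/4}d\phi$ is bounded uniformly in $w$. By H\"older's inequality with exponents $3$ and $3/2$, the last integral in the display is bounded too.
\end{proof}

\subsection{Step 2: Chains with one intermediate point}

Let $z-z'=(h,x)\in\cC$ and $\varrho=\sqrt{h^2-|x|^2}$. Let $\Lambda$ be the Lorentz boost with $\Lambda(h,x)=(\varrho,0)$. It preserves $G$ and Lebesgue measure, so
\[
b_1^{z,z'}(z_1)=\frac1{\pi^2\varrho^2}\,b\Big(\frac2\varrho\Lambda\Big(z_1-\frac{z+z'}2\Big)\Big).
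\]
Since $G(z-z')=(2\pi\varrho)^{-1}$, Lemma \ref{LG}(3) gives
\begin{equation}\label{exact}
\|b_1^{z,z'}\|^2=\frac{\varrho}{2\pi^2}\,G(z-z')^2\int\cA(2\Lambda w/\varrho)\,\Gamma(dw).
\end{equation}
The norm of $\Lambda^{-1}$ is $(h+|x|)/\varrho\le2h/\varrho$, so $|2\Lambda w/\varrho|\ge|w|/h$. Lemma \ref{LA} now yields
\begin{equation}\label{3G}
\|b_1^{z,z'}\|^2\le h\,\e(h)\,G(z-z')^2,\qquad\e(h)=C\int_{|w|<2h}\log^2\Big(2+\frac h{|w|}\Big)\Gamma(dw).
\end{equation}
This is an analogue of the $3G$ inequality of potential theory. Under {\bf(L)}, the function $\e$ is finite and non-decreasing, and $\e(0+)=0$.

\subsection{Step 3: Iteration}

\begin{lemma}\label{Lchain}
Assume {\bf(L)} and fix $T>0$. There is a superexponentially small sequence $(c_n)$ such that $\sqrt{n!}\,\|b_n^{z,z'}\|\le c_nG(z-z')$ whenever $s-s'\le T$, and $\sqrt{n!}\,\|f_{z,n}\|\le c_n$ whenever $s\le T/2$.
\end{lemma}

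\begin{proof}
Let $N_n$ be the supremum of $\|b_n^{z,z'}\|^2/G(z-z')^2$ over $z-z'\in\cC$ with $s-s'\le T$. Thus $N_0=1$. For $n\ge1$, put $k=\lceil n/2\rceil$ and write
\[
\|b_n^{z,z'}\|^2=\iint b_n^{z,z'}(\pmb z_n)\,b_n^{z,z'}(\pmb z_n+\pmb w_n)\,d\pmb z_n\,\Gamma^{\otimes n}(d\pmb w_n).
\]
Set $z_0=z$, $z_{n+1}=z'$ and $w_0=w_{n+1}=0$. For each of the $k$ odd indices $j\le n$, integrate in $(z_j,w_j)$. This produces the inner product in $\cH$ of two chains of type $b_1$. By the Cauchy--Schwarz inequality and \eqref{3G}, it is at most
\[
\sqrt{h_j\e(h_j)\,h_j'\e(h_j')}\ G(z_{j-1}-z_{j+1})\,G(z_{j-1}+w_{j-1}-z_{j+1}-w_{j+1}),
\]
where $h_j$ and $h_j'$ are the time components of the two arguments.

Apart from the square roots, what remains is the integral defining $\|b_{\lfloor n/2\rfloor}^{z,z'}\|^2$. On its support the $h_j$ are positive with sum at most $T$. So at least half of them are at most $2T/k$, and the arithmetic-geometric mean inequality gives
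\[
\prod_jh_j\e(h_j)\le(\epsilon_k/k)^k,\qquad\epsilon_k=T\sqrt{\e(2T)\e(2T/k)}\longrightarrow0 .
\]
The same bound holds for the $h_j'$. Thus $N_n\le(\epsilon_k/k)^kN_{\lfloor n/2\rfloor}$.

Since $n!/\lfloor n/2\rfloor!\le(2k)^k$, the numbers $a_n=n!N_n$ satisfy $a_n\le(2\epsilon_k)^ka_{\lfloor n/2\rfloor}$. By induction, $a_n\le C^n$ for some $C\ge1$. Inserting this bound again gives $a_n\le(2\epsilon_k)^kC^{n/2}$, so $a_n^{1/n}\to0$. Take $c_n=\sqrt{a_n}$.

For the second bound, let $z=(s,y)$ with $s>0$, and let $z'=(-s,y)$. On the support of $f_{z,n}$ we have $G(z_n-z')\ge(4\pi s)^{-1}=G(z-z')$. Hence $f_{z,n}\le b_n^{z,z'}/G(z-z')$.
\end{proof}

\subsection{Step 4: Proof of Theorem \ref{T1}}

(1) Lemma \ref{Lchain} with $T\ge2t$ gives $u(z)\in\D^\infty$. By symmetry we may assume $t>s_1>\dots>s_k>0$, since all terms vanish if the times are not distinct points of $(0,t)$. The $n$th term of \eqref{Dk} is then
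\[
\sum_{n_0+\dots+n_k=n}I_n\big(b_{n_0}^{z,z_1}\otimes b_{n_1}^{z_1,z_2}\otimes\dots\otimes b_{n_{k-1}}^{z_{k-1},z_k}\otimes f_{z_k,n_k}\big).
\]
Use hypercontractivity, the inequality $n!\le(k+1)^nn_0!\cdots n_k!$ and Lemma \ref{Lchain}. The sum of the $L^p$ norms of all the terms is at most
\[
\Big(\sum_{n\ge0}[(p-1)(k+1)]^{n/2}c_n\Big)^{k+1}f_{z,k}(\pmb z_k).
\]
As $f_{z,k}(\pmb z_k)=k!\wt f_{z,k}(\pmb z_k)$, this is the upper bound. The lower bound holds because the mean of \eqref{Dk} is $k!\wt f_{z,k}(\pmb z_k)$.

Each term of \eqref{Dk} is a measurable $L^2(\Omega)$-valued function of $\pmb z_k$, so it has a jointly measurable version, and it represents $D^kI_{n+k}(f_{z,n+k})$. Our bound on it is a summable multiple of $\wt f_{z,k}\in\cH^{\otimes k}$. By Minkowski's inequality the series converges in $L^p(\Omega;\cH^{\otimes k})$, and its sum represents $D^ku(z)$.

\smallskip
(2) If {\bf(L)} fails, then \eqref{exact} and the lower bound in Lemma \ref{LA} give $\|b_1^{z,z_1}\|=\infty$ whenever $z-z_1\in\cC$. For $s_1>0$, we have $2\wt f_{z,2}(z_1;\bullet)\ge b_1^{z,z_1}\ge0$, and Lemma \ref{LG}(3) concludes.

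\smallskip
(3) Let $p_k^{(j)}$ be the centered Gaussian density on $\R^j$ with variance $4^{-k}$. Put
\[
\gamma_0=\sum_{k\ge1}k^{-3/2}p_k^{(1)},\qquad\gamma=\sum_{k\ge1}k^{-5/2}p_k^{(2)} .
\]
Both are integrable and have positive spectral densities. Since $\int\wh{p_k^{(2)}}(\xi)(1+|\xi|^2)^{-1}d\xi\lesssim k$, condition \eqref{DC} holds, and so $u(z)\in\D^\infty$. However,
\[
\int_{|w|\le1}\log^2|w|\,\Gamma(dw)\gtrsim\sum_{k\ge1}\sum_{j\ge k}j^{-3/2}k^{-5/2}\,k^2=\infty .
\]

Suppose that a measurable $Y$ represents $Du(z)$ and that $\|Y(z_1)\|_2\le Cf_{z,1}(z_1)$ almost everywhere. For $\psi\in C_c^\infty$, consider the integrable functions
\[
z_1\mapsto\E[Y(z_1)W(\psi)]\qquad\text{and}\qquad z_1\mapsto2\int\wt f_{z,2}(z_1,z_2)(\Gamma*\psi)(z_2)\,dz_2 .
\]
They define the same element of $\cH$. Since $\nu$ has a positive density, they agree almost everywhere. Letting $\psi$ range over a countable dense set, we get $2\|\wt f_{z,2}(z_1;\bullet)\|\le Cf_{z,1}(z_1)$ for almost every $z_1$. This contradicts (2). \qed

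\section{Gaussian fluctuation: Proof of Theorem \ref{T2}}\label{s4}

Fix $T\ge t$ and let $R\ge4T$. Constants may depend on $T$, $t$, $d$ and $\Gamma$, but not on $R$. Put $Q=[0,T]\times B_{2R}$ and $M=\Gamma(Q-Q)$, so that $M\asymp m_R$ by Lemma \ref{LG}(1). Lemma \ref{LG}(3) and duality give
\begin{equation}\label{emb}
\int|\wh\psi|^2d\nu\le M\|\psi\|_{L^2}^2,\qquad\int_Q\Big|\int e^{-i\eta\cdot z}a(\eta)\nu(d\eta)\Big|^2dz\le M\|a\|^2_{L^2(\nu)},
\end{equation}
for $\psi\in L^2(Q)$ and for bounded $a$ with compact support.

For a real $\Phi\in L^2$ supported in $[0,T]\times B_{R+T}$, define $h_n=h_n[\Phi]$ by
\[
\wh h_n(\pmb\eta_n)=\int\Phi(z)\,e^{-i\eta_1\cdot z}\,\wh f_{z,n-1}(\eta_2,\dots,\eta_n)\,dz .
\]
By \eqref{rec},
\[
F_R(t)=\sum_{n\ge1}I_n(h_n[\Phi_t]),\qquad\Phi_t(s,y)=\1_{\{s>0\}}(G_{t-s}*\1_{B_R})(y).
\]

\subsection{Estimates for the chaos kernels}

The following proposition is the main step.

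\begin{proposition}\label{Pop}
There is a superexponentially small sequence $(c_n)$, independent of $R$ and $\Phi$, such that
\[
\sqrt{n!}\,\|h_n\|\le c_n\sqrt{m_R}\,\|\Phi\|_{L^2}\quad(n\ge1),\qquad\sqrt{n!}\,\|h_n\|_\op\le c_n\,m_R\,\|\Phi\|_{L^\infty}\quad(n\ge2).
\]
\end{proposition}

\begin{proof}
Take $\lambda=n$, and write $g=g_\lambda$ and $\kappa=\kappa(\lambda)$. For fixed $\eta_2,\dots,\eta_n$, apply the first inequality in \eqref{emb} to $\psi(z)=\Phi(z)\wh f_{z,n-1}$. Then integrate in $\eta_2,\dots,\eta_n$ and use Lemma \ref{Lpt}. This gives
\[
\|h_n\|^2\le CMe^{2\lambda T}\kappa^{n-1}\|\Phi\|_{L^2}^2,
\]
and the first claim follows from \eqref{super}.

For the second claim, let $U$, $a$ and $b$ be as in the definition of $\|\cdot\|_\op$. We may assume that $1\in U$ and that $a$ and $b$ are bounded with compact support. Let $j=\min U^c\ge2$, and split $\{j+1,\dots,n\}$ into $U'\subset U$ and $U''\subset U^c$. We cut the chain between its $(j-1)$th and $j$th points.

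Put $v_k(z)=e^{-\lambda s}\wh f_{z,k}$. By \eqref{rec}, $v_k=g*(e^{-i\eta\cdot\bullet}v_{k-1})$, where $\eta$ is the first frequency of $v_k$. Let $P\psi=\1_{\{s>0\}}\,\check g*\psi$, and define
\begin{align*}
A_1(z)&=e^{\lambda s}\Phi(z)\int e^{-i\eta_1\cdot z}a(\eta_U)\,\nu(d\eta_1),\\
A_k(z)&=\int e^{-i\eta_k\cdot z}(PA_{k-1})(z)\,\nu(d\eta_k)\qquad(2\le k<j),\\
B(z)&=\int v_{n-j}(z;\eta_{j+1},\dots,\eta_n)\Big(\int e^{-i\eta_j\cdot z}b(\eta_{U^c})\,\nu(d\eta_j)\Big)\nu^{\otimes U''}(d\eta_{U''}).
\end{align*}
Here $A_k$ also depends on $\eta_{U\setminus\{1,\dots,k\}}$, and $B$ also depends on $\eta_{U'}$. Since $g$ is supported in $\overline\cC$, all the $A_k$ and $PA_k$ are supported in $Q$. Transposing $j-1$ convolutions, we obtain
\begin{equation}\label{cut}
\int\wh h_n\,a\,b\,d\nu^{\otimes n}=\int_Q\int(PA_{j-1})(z;\eta_{U'})\,B(z;\eta_{U'})\,\nu^{\otimes U'}(d\eta_{U'})\,dz .
\end{equation}

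Let $|\cdot|_*$ denote the $L^2$ norm for $dz$ on $Q$ and for $\nu$ in each remaining frequency. By \eqref{emb},
\[
|A_1|_*^2\le e^{2\lambda T}\|\Phi\|_{L^\infty}^2M .
\]
Before multiplication by $\1_{\{s>0\}}$, the Fourier transform of $A_k$ in $z$ is
\[
\zeta\mapsto\int\wh g(-\zeta-\eta_k)\,\wh A_{k-1}(\zeta+\eta_k;\eta_k,\dots)\,\nu(d\eta_k).
\]
By the Cauchy--Schwarz inequality, its squared modulus is at most $\kappa\int|\wh A_{k-1}(\zeta+\eta_k;\eta_k,\dots)|^2\nu(d\eta_k)$. Integrating in $\zeta$ gives $|A_k|_*^2\le\kappa|A_{k-1}|_*^2$. Also $|PA_{j-1}|_*\le|A_{j-1}|_*$, because $|\wh g|\le\lambda^{-2}\le1$.

For $B$, the Cauchy--Schwarz inequality in $\eta_{U''}$ and Lemma \ref{Lpt} give, for each $z$,
\[
\int|B(z;\eta_{U'})|^2\nu^{\otimes U'}(d\eta_{U'})\le C\kappa^{n-j}\int\Big|\int e^{-i\eta_j\cdot z}b(\eta_{U^c})\,\nu(d\eta_j)\Big|^2\nu^{\otimes U''}(d\eta_{U''}).
\]
So $|B|_*^2\le C\kappa^{n-j}M$ by \eqref{emb}. Therefore \eqref{cut} is bounded in modulus by $Ce^{\lambda T}\kappa^{(n-2)/2}M\|\Phi\|_{L^\infty}$, and \eqref{super} concludes the proof.
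\end{proof}

To apply the proposition, we need to know that $\Phi_t$ is bounded. This is not immediate when $d\ge4$.

\begin{lemma}\label{LPhi}
Uniformly in $r,r'\in[0,T]$ and $R\ge4T$, we have $\|G_r*\1_{B_R}\|_{L^\infty}\lesssim1$ and
\[
\|G_r*\1_{B_R}-r\1_{B_R}\|_{L^2}+\|G_r*G_{r'}*\1_{B_R}-rr'\1_{B_R}\|_{L^2}\lesssim R^{(d-1)/2}.
\]
\end{lemma}

\begin{proof}
The distribution $G_r$ is supported in $B_r$ and has mass $r$, and $|\wh G_r|\le r$. So both differences vanish outside the shell $||y|-R|\le2T$. Inside that shell they depend only on the restriction of $\1_{B_R}$ to $||y|-R|\le4T$. This gives the $L^2$ bounds.

For the uniform bound, we may assume $d\ge4$ and $|y|\ge R/2$. The radial multiplier $re^{-|\xi|^2}$ maps $\1_{B_R}$ to a function bounded by $r$. What remains is the multiplier $\psi(\rho)=\sin(r\rho)/\rho-re^{-\rho^2}$, which satisfies $|\psi(\rho)|\lesssim\rho^2\wedge\rho^{-1}$. By radial Fourier inversion, it maps $\1_{B_R}$ to
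\[
R^{d/2}|y|^{1-d/2}\int_0^\infty\psi(\rho)\,J_{d/2}(R\rho)\,J_{d/2-1}(|y|\rho)\,d\rho .
\]
The Bessel functions here are bounded by a constant times $x^{-1/2}$ on $(0,\infty)$. So this expression is bounded by $C(R/|y|)^{(d-1)/2}\int_0^\infty|\psi(\rho)|\,d\rho/\rho\lesssim1$.
\end{proof}

\subsection{Variance and upper bound}

From now on $\Phi=\Phi_t$, $F=F_R(t)$, $X_n=I_n(h_n)$ and $V_R=\sqrt{R^dm_R}$. After enlarging $c_n$ by a constant factor, Proposition \ref{Pop} and Lemma \ref{LPhi} give
\begin{equation}\label{bounds}
\|X_n\|_2\le c_nV_R,\qquad\sqrt{n!}\,\|h_n\|_\op\le c_nm_R,\qquad\|F\|_p\le C_pV_R .
\end{equation}

Let $\Phi^0=(t-s)\1_{(0,t)}(s)\1_{B_R}(y)$ and $A^0=\Gamma*\Phi^0\ge0$. By Lemma \ref{LG}(1),
\begin{equation}\label{A0}
A^0\lesssim m_R\ \text{ everywhere},\qquad A^0\gtrsim m_R\ \text{ on }[t/4,t/2]\times B_{R/2}.
\end{equation}
Hence $\|\Phi^0\|^2=\int\Phi^0A^0\gtrsim V_R^2$. By \eqref{emb} and Lemma \ref{LPhi}, $\|\Phi-\Phi^0\|^2\lesssim V_R^2/R$. Since $h_1=\Phi$, we conclude that $\sigma_R(t)\asymp V_R$ for large $R$.

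Next let $q\le p$ and $1\le a\le q$ with $a<p$. We have $(p+q-2a)!\le2^{p+q}(p-a)!(q-a)!$ and $a!^2(p-a)!(q-a)!\le p!q!$. So \eqref{contr} and \eqref{bounds} give
\begin{equation}\label{term}
a!\binom pa\binom qa\big\|I_{p+q-2a}(\wt h_p\otimes_a\wt h_q)\big\|_2\le3^{p+q}\sqrt{p!q!}\,\|h_p\|_\op\|\wt h_q\|\le9^pc_p\,m_R\|X_q\|_2 .
\end{equation}
By the product formula,
\[
S(F)=\sum_{p,q\ge1}\sum_{a=1}^{p\wedge q}\frac aq\,a!\binom pa\binom qaI_{p+q-2a}(\wt h_p\otimes_a\wt h_q).
\]
The terms with $a=p=q$ add up to $\E F^2$. Every other term is covered by \eqref{term}, after exchanging $p$ and $q$ if necessary. Therefore
\begin{equation}\label{stein}
\|S(F)-\E F^2\|_2\lesssim\sum_pp^29^pc_p\,m_RV_R\lesssim\delta_RV_R^2 .
\end{equation}
With \eqref{MS}, this proves part (1) of Theorem \ref{T2}.

\subsection{Lower bounds}

\begin{lemma}\label{Llow}
Let $Y\in\D^\infty$ be centered with variance one. There is an absolute constant $C$ such that, for all $K\ge1$,
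\[
|\E Y^3|\le CK^3d_{\rm Kol}(Y,Z)+CK^{-1}\|Y\|_4^2\,\|S(Y)-1\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\R)$ with $\phi(x)=x^2$ on $[-1,1]$. Put $\phi_K(x)=K^2\phi(x/K)$ and $\psi_K(x)=x\phi_K(x)-\phi_K'(x)$. Then
\[
\E Y^3=\E[2Y(S(Y)-1)],\qquad\E\psi_K(Y)=\E[\phi_K'(Y)(S(Y)-1)],\qquad\E\psi_K(Z)=0 .
\]
Since $|\phi_K'(x)-2x|\le Cx^2/K$, the first two quantities differ by at most $CK^{-1}\|Y\|_4^2\|S(Y)-1\|_2$. Integration by parts gives $|\E\psi_K(Y)-\E\psi_K(Z)|\le\|\psi_K'\|_{L^1}d_{\rm Kol}(Y,Z)$, and $\|\psi_K'\|_{L^1}\le CK^3$.
\end{proof}

Apply the lemma to $Y=F/\sigma_R(t)$ with $K$ a large constant. By \eqref{bounds} and \eqref{stein}, the bound \eqref{low} follows from
\begin{equation}\label{third}
|\E F^3|\gtrsim\delta_RV_R^3=R^dm_R^2 .
\end{equation}
We expand $\E F^3=\sum_{p,q,r}\E[X_pX_qX_r]$. For $p\ge q\ge r$, only the term of \eqref{prod} with $2a=p+q-r$ contributes, and then $1\le a<p$. So \eqref{term} gives
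\begin{equation}\label{tri}
|\E[X_pX_qX_r]|\le9^pc_p\,m_R\|X_q\|_2\|X_r\|_2 .
\end{equation}
The only non-zero term with $q=1$ is $\E[X_2X_1^2]$.

\begin{lemma}\label{Lmain}
In every dimension, $\E[X_2X_1^2]\gtrsim R^dm_R^2$ for large $R$.
\end{lemma}

\begin{proof}
Let $A=\Gamma*\Phi$, and let $G_r*\Phi$ denote convolution in space only. It commutes with convolution by $\Gamma$. Hence
\[
\tfrac12\E[X_2X_1^2]=\langle h_2,\Phi\otimes\Phi\rangle=\int_0^tdr\int_r^tds\int\Phi(s,y)\,A(s,y)\,\big[\Gamma*(G_r*\Phi)\big](s-r,y)\,dy .
\]
For $E\in L^2(Q)$, Young's inequality gives $\|\Gamma*E\|_{L^2(Q)}\le M\|E\|_{L^2}$. By Lemma \ref{LPhi}, we get $\|\Phi-\Phi^0\|_{L^2}\lesssim R^{(d-1)/2}$ and
\[
\|A-A^0\|_{L^2(Q)}+\|\Gamma*(G_r*\Phi)-rA^0\|_{L^2(Q)}\lesssim m_RR^{(d-1)/2}.
\]
Moreover $|\Phi|\lesssim1$ and $|A|\lesssim m_R$. Replacing the three factors one at a time, starting with the last, we obtain
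\[
\tfrac12\E[X_2X_1^2]=\int_0^tr\,dr\int_r^tds\int\Phi^0(s,y)A^0(s,y)A^0(s-r,y)\,dy+O(m_R^2R^{d-1/2}).
\]
The integrand is non-negative, and by \eqref{A0} the integral is at least $cR^dm_R^2$.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
(a) For $d\le3$, each $h_n$ is a non-negative finite measure. So all the terms $\E[X_pX_qX_r]$ are non-negative, and Lemma \ref{Lmain} gives \eqref{third}.

(b) By \eqref{tri},
\[
\big|\E F^3-3\E[X_2X_1^2]\big|\lesssim m_RV_R\max_{n\ge2}\|X_n\|_2 .
\]
In view of \eqref{bounds} and Lemma \ref{Lmain}, it suffices to show that $\|h_n\|=o(V_R)$ for each fixed $n\ge2$. By Lemma \ref{LG}(3),
\[
\|h_n\|^2=\iint\Phi(z)\Phi(z+w)\,\langle f_{z,n-1},f_{z+w,n-1}\rangle\,dz\,\Gamma(dw).
\]
As a function of $y-y'$, the inner product $\langle f_{(s,y),n-1},f_{(s',y'),n-1}\rangle$ is the Fourier transform of a finite complex measure. This measure is the image of $\wh f_{(s,0),n-1}\overline{\wh f_{(s',0),n-1}}\,\nu^{\otimes(n-1)}$ under $\xi_1+\dots+\xi_{n-1}$, and it is absolutely continuous by assumption. By the Riemann--Lebesgue lemma, the inner product tends to zero as $|y-y'|\to\infty$. The convergence is uniform in $s,s'\in[0,T]$, by the continuity in Lemma \ref{Lpt}. Thus for each $\e>0$ we have $\|h_n\|^2\lesssim R^d(C_\e+\e m_R)$. Since $m_R\to\infty$, this proves the claim.
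\end{proof}

\begin{proof}[Proof of part {\rm(3)}]
Replacing $W$ by $\theta W$ preserves {\bf(H)} and multiplies $X_n$ by $\theta^n$. So the third moment becomes $\theta^4R^dm_R^2\,\Pi_R(\theta)$, where
\[
\Pi_R(\theta)=\frac1{R^dm_R^2}\sum_{p,q,r}\theta^{p+q+r-4}\,\E[X_pX_qX_r].
\]
By \eqref{bounds} and \eqref{tri}, the $\Pi_R$ are entire functions, bounded on compact sets uniformly in $R$. By Lemma \ref{Lmain}, $\Pi_R(0)\ge c>0$ for large $R$. Hence $\Pi_R(\theta)\ge c/2$ for small $\theta$ and all large $R$, which gives the first claim.

By Montel's theorem, $\Pi_R$ converges along some sequence $R\to\infty$ to an entire function $\Pi$ with $\Pi(0)\ne0$. Along this sequence, \eqref{third} holds for every $\theta$ outside the zero set of $\Pi$.
\end{proof}

\subsection{The criterion for the CLT and tightness}

We prove part (4). By Lemma \ref{LG}(2), the last two conditions are equivalent, and by part (1) they imply the CLT.

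Conversely, suppose that the restriction $\nu^0$ of $\nu$ to $\R\times\{0\}$ is non-zero. View $\nu^0$ as a measure on $\R$. Its Fourier transform $\Gamma^0$ is a non-negative measure, being the limit of $cR^{-d}\int e^{-|y|^2/(2R^2)}\Gamma(\cdot,dy)$ as $R\to\infty$.

Condition on the variables $W(h)$ with $\wh h$ carried by $\{\xi=0\}$. This restricts each kernel to $\xi_1=\dots=\xi_n=0$. So the conditional expectation of $F_R(t)$ is $|B_R|\,Y$, where $Y=\sum_{n\ge1}Y_n$ does not depend on $R$. Here $Y_n$ is the multiple integral of
\[
(t-s_1)(s_1-s_2)\cdots(s_{n-1}-s_n)\1_{\{t>s_1>\dots>s_n>0\}}
\]
with respect to a noise on $\R$ with covariance $\Gamma^0$. These kernels are non-negative, so $\E Y^p\ge\E Y_2^p$ for even $p$.

By the proof of Lemma \ref{LG}(2), $0\in\operatorname{supp}\nu^0$. The Fourier transform of the kernel of $Y_2$ is continuous and positive at $0$, so $Y_2\ne0$. Diagonalize $Y_2$ and condition on one coordinate. This gives $\|Y_2\|_p\gtrsim\|Z^2-1\|_p\gtrsim p$. Since $\sigma_R(t)\lesssim R^d$, we get $\|F_R(t)/\sigma_R(t)\|_p\ge cp$ for all even $p$ and all large $R$.

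By \eqref{bounds}, all moments of $F_R(t)/\sigma_R(t)$ are bounded in $R$. Convergence in law to $Z$ would therefore give $cp\le\|Z\|_p\le\sqrt p$ for all even $p$, which is false.

It remains to consider the processes. The function $t\mapsto\wh G_{t-s}(\xi)$ is $1$-Lipschitz, so Plancherel's theorem gives $\|\Phi_t-\Phi_{t'}\|_{L^2}\lesssim|t-t'|R^{d/2}$ for $t,t'\le T$. By Proposition \ref{Pop},
\[
\|F_R(t)-F_R(t')\|_2\lesssim|t-t'|\,V_R .
\]
As $F_R(0)=0$, the Kolmogorov--Chentsov criterion gives continuous versions and tightness. Finally, the proofs of \eqref{bounds} and \eqref{stein} apply to any linear combination $\Phi=\sum_ja_j\Phi_{t_j}$. If $\delta_R\to0$, it follows from \eqref{MS} that every limit in law of $V_R^{-1}\sum_ja_jF_R(t_j)$ is centered Gaussian, possibly degenerate. \qed

\section{Proof of Theorem \ref{T3}}\label{s5}

Let $z=(t,x)$ and $Y=\langle Du(z),f_{z,1}\rangle$. By the Bouleau--Hirsch criterion, it suffices to show that $Y\ne0$ almost surely.

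The function $\wh f_{z,1}$ is continuous and equals $t^2/2$ at the origin, which lies in the support of $\nu$. Hence $\E Y=\|f_{z,1}\|^2>0$. By Lemma \ref{Lpt}, the chaos components of $Y$ have superexponentially small norms.

Take an orthonormal basis $(e_j)$ of $\cH$ and put $Z_j=W(e_j)$. Fix $j$ and expand in Hermite polynomials of $Z_j$:
\[
Y=\sum_{k\ge0}Y_k\,\frac{H_k(Z_j)}{\sqrt{k!}},
\]
where the $Y_k$ are functions of $(Z_i)_{i\ne j}$. The $k$th term involves only chaoses of order at least $k$. So $\|Y_k\|_2$ is superexponentially small, and almost surely $\sum_kC^k|Y_k|<\infty$ for every $C$.

The formula $H_k(\zeta)=\E(\zeta+iZ)^k$ shows that $|H_k(\zeta)|/\sqrt{k!}\le C_K^k$ for $\zeta$ in a compact set $K\subset\mathbb C$. Thus, for almost every value of the other coordinates, $Y$ is an entire function of $Z_j$. Such a function either vanishes identically or has countably many zeros. It follows that $\{Y=0\}$ coincides, up to a null set, with an event that does not depend on $Z_j$.

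This holds for every $j$, so $\{Y=0\}$ is a tail event up to a null set. By Kolmogorov's zero--one law its probability is $0$ or $1$. Since $\E Y>0$, the probability is $0$. \qed

\end{document}
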